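\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\SL}{\mathrm{SL}_2\C}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\newcommand{\Hilb}[3]{\left(\dfrac{#1,\,#2}{#3}\right)}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Rouse's theorem for surgeries on twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rouse showed that the quaternion algebras of the $(d,0)$ surgeries on the twist knot with $t$ half-twists ramify above infinitely many rational primes, provided that $(t+1)/2$ is an integer with two distinct odd prime factors. We give a short, elementary proof that uses only the surgeries in which $d$ is a power of $3$. It applies to every odd $t\geq 3$.
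\end{abstract}
\maketitle

\section{Introduction}
Each hyperbolic Dehn surgery on a hyperbolic knot $K\subset S^3$ determines a number field, its trace field, and a quaternion algebra over that field. Chinburg, Reid, and Stover \cite{CRS} study these algebras as specializations of one algebra over the function field of the canonical component of the $\SL$-character variety of $K$. Denote by $S$ the set of residue characteristics of the finite places at which some specialization ramifies, and by $S_D$ the subset coming from hyperbolic Dehn surgeries. They prove that $S$ is finite if the Alexander polynomial of $K$ satisfies their condition $(\star)$, which asks that $\Q(\lambda)=\Q(\lambda+\lambda^{-1})$ whenever $\lambda^2$ is a root. For the remaining knots there is the following conjecture, which we give in the formulation of \cite{Rouse}.

\begin{conj}[Chinburg--Reid--Stover]\label{conj}
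The sets $S$ and $S_D$ coincide for every hyperbolic knot that does not satisfy $(\star)$.
\end{conj}

In support of the conjecture, Rouse proved that $S_D$ is infinite for the knot $7_4$ \cite{SevenFour}, and then for the twist knot $K_t$ with $t$ half-twists whenever there are distinct odd primes $p,q$ with $pq\mid\frac{t+1}{2}$ and $t\equiv-1\pmod{pq}$ \cite[Theorem 1.2]{Rouse}. In both cases he showed that the $(d,0)$ surgeries alone supply infinitely many primes. We give a simpler proof of the second result, in the following stronger form.

\begin{thm}\label{thm:main}
Let $t\geq 3$ be odd. For infinitely many powers $d$ of $3$, the $(d,0)$ surgery on $K_t$ is hyperbolic and its quaternion algebra ramifies at a place of the trace field above a rational prime $l\equiv-1\pmod d$. In particular, the set $T$ of rational primes lying below a ramified place of the quaternion algebra of some hyperbolic $(d,0)$ surgery on $K_t$ is infinite.
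\end{thm}

\begin{rem}
Rouse's hypotheses force $t$ to be odd and at least $29$, so Theorem \ref{thm:main} contains his theorem. It also covers, for example, $K_3=5_2$. Like his theorem, it does not decide whether $S=S_D$.
\end{rem}

The plan of the proof is Rouse's \cite{SevenFour,Rouse}. An irreducibility statement expresses the norm of an entry of a Hilbert symbol through the Alexander polynomial, comparing the sign of this norm with its residue class yields a ramified prime, and a computation in the residue field shows that the prime is large. We simplify it at three points.
\begin{enumerate}
\item We take $d$ to be a power of $3$. The congruence for the norm then comes from $d$ and needs no hypothesis on $t$. The sign is governed by an orbit of $c\mapsto c^3-3c$, and one inequality replaces Furstenberg's theorem on non-lacunary semigroups \cite{Furstenberg}.
\item In \cite{Rouse} a factor of the Hilbert symbol is controlled using Azumaya algebras and purity for Brauer groups. The equation of the character variety says that this factor is an algebraic unit, so it can be ignored.
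\item In \cite{Rouse} irreducibility is deduced from the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier \cite{DZ}, whose hypotheses are checked using \cite{HS} and \cite{BCG}. For powers of $3$ we prove it directly, by the pigeonhole principle and a comparison of degrees.
\end{enumerate}
Besides textbook facts about traces, number fields, and quaternion algebras, the proof uses only a presentation of the knot group and Thurston's hyperbolic Dehn surgery theorem.

\subsection{Outline}
Sections \ref{sec:char} and \ref{sec:cyclo} set up notation and background. In Section \ref{sec:proof} we state three intermediate results and deduce Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:ram} and \ref{sec:irr}, and Section \ref{sec:example} works out an example.

\section{Character varieties}\label{sec:char}

\subsection{The defining equation}
Throughout, $t=2m-1$ with $m\geq2$. In the notation of \cite{MPvL}, the knot $K_t$ is $J(-t,2)$, the mirror image of $J(2m,2)$. It is hyperbolic, and by \cite[\S2.3]{MPvL} its group is
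\[
\Gamma=\langle a,b\mid aw=wb\rangle,\qquad w=(ab^{-1})^m(a^{-1}b)^m,
\]
where $a$ and $b$ are meridians. Given an irreducible representation $\rho\colon\Gamma\to\SL$, we use the same letters for group elements and their images, and put
\[
Z=\tr a=\tr b,\qquad Y=Z^2-2,\qquad R=\tr ab^{-1},\qquad \kappa=\tr(ab^{-1}a^{-1}b)-2.
\]
Irreducibility means that $\kappa\neq0$, and the trace identity for a commutator \cite[\S3.4]{MR} gives
\begin{equation}\label{eq:kappa}
\kappa=2Z^2+R^2-Z^2R-4=(R-2)(R-Y).
\end{equation}

Define $\sigma_i\in\Z[X]$ by $\sigma_0=0$, $\sigma_1=1$, and $\sigma_{i+1}=X\sigma_i-\sigma_{i-1}$. For $i\geq1$, the polynomial $\sigma_i$ is monic of degree $i-1$ and $\sigma_i(2)=i$. Hence
\[
Q=\sigma_m(\sigma_m-\sigma_{m-1})
\]
is monic of degree $t-1$ and $Q(2)=m$. We set
\[
f(X,y)=Q(X)(X-y)-1.
\]
The next lemma is contained in \cite[Proposition 3.8]{MPvL}. We include a direct proof.

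\begin{lem}\label{lem:curve}
Every irreducible representation of $\Gamma$ in $\SL$ satisfies $f(R,Y)=0$.
\end{lem}
\begin{proof}
Let $v=ba^{-1}$, so that $\tr v=R$ and $w=v^{-m}a^{-1}v^ma$. For $i,j\geq0$ we have
\[
\tr(v^{-i}a^{-1}v^ja)=\tr v^{j-i}+\kappa\,\sigma_i(R)\sigma_j(R).
\]
Indeed, this is clear for $i,j\in\{0,1\}$, and by Cayley--Hamilton both sides obey the recurrence of the $\sigma_i(R)$ in each index. The relation $w=a^{-1}wb$ gives $\tr w=\tr vw$, that is,
\[
2+\kappa\,\sigma_m(R)^2=R+\kappa\,\sigma_{m-1}(R)\sigma_m(R).
\]
Thus $\kappa\,Q(R)=R-2$. Now use \eqref{eq:kappa} and cancel $R-2\neq0$.
\end{proof}

\subsection{Trace fields and quaternion algebras of the surgeries}\label{subsec:surgery}
By Thurston's hyperbolic Dehn surgery theorem \cite[Theorem 5.8.2]{Thurston}, the orbifold obtained by $(d,0)$ surgery on $K_t$ is hyperbolic for all large $d$. Suppose that it is hyperbolic and that $d$ is odd. Its holonomy maps $\Gamma$ onto a lattice in $\PSL$ and sends $a$ and $b$ to elements of order $d$. Lift these to matrices of order $d$. Then $w^{-1}aw=\pm b$, and the sign is $+$ because $-b$ has order $2d$. So we obtain an irreducible representation $\rho\colon\Gamma\to\SL$, to which the notation above applies.

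The \textbf{trace field} $k_d$ of the surgery is generated by the traces of $\rho(\Gamma)$, and its \textbf{quaternion algebra} $A_d$ is the $k_d$-span of $\rho(\Gamma)$ \cite[Theorem 3.2.1]{MR}. Neither depends on the choice of lift. The eigenvalues $x^{\pm1}$ of $a$ are primitive $d$-th roots of unity. So is $\zeta=x^2$, and $x$ is a power of $\zeta$. Therefore $Y=\zeta+\zeta^{-1}$ and $Z\in\Q(Y)$. All traces are integer polynomials in $Z$ and $R$, so $k_d=\Q(Y,R)$. Finally,
\begin{equation}\label{eq:symbol}
A_d\cong\Hilb{Z^2-4}{\kappa}{k_d}\qquad\text{and}\qquad k_d\bigl(\sqrt{Z^2-4}\bigr)=k_d(x)=k_d(\zeta).
\end{equation}
This is the usual Hilbert symbol \cite[\S3.6]{MR}: the elements $a-a^{-1}$ and $ab-ba$ of $A_d$ anticommute, and their squares are $Z^2-4$ and $\kappa$.

\section{Cyclotomic fields and quaternion algebras}\label{sec:cyclo}

\subsection{Cyclotomic fields}\label{subsec:cyclo}
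From now on
\[
n=3^u\quad(u\geq0),\qquad d=3n,\qquad Y=\zeta+\zeta^{-1},\qquad F=\Q(Y),
\]
where $\zeta$ is a primitive $d$-th root of unity. The field $\Q(\zeta)$ has degree $2n$ and ring of integers $\Z[\zeta]$, the ideal $(1-\zeta)$ is a prime above $3$, and $F$ is real of degree $n$ \cite[Chapters 1 and 2]{Washington}. The degrees determine two minimal polynomials.

First, $\omega=\zeta^n$ is a primitive cube root of unity, and the minimal polynomial of $\zeta$ over $\Q(\omega)$ is $X^n-\omega$. So the conjugates of $\zeta$ over $\Q(\omega)$ are the numbers $\zeta\xi$ with $\xi^n=1$, and the $n$ consecutive powers $\zeta^j$ with $|j|<n/2$ form a basis of $\Z[\zeta]$ over $\Z[\omega]$.

Second, let $P_u$ be the $u$-th iterate of $X^3-3X$, with $P_0=X$. It is monic of degree $n$ and $P_u(z+z^{-1})=z^n+z^{-n}$. Thus $P_u(Y)=-1$, and the minimal polynomial of $Y$ over $\Q$ is $P_u+1$.

\subsection{Quaternion algebras}\label{subsec:quat}
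A quaternion algebra over a number field $k$ is \textbf{ramified} at a prime $\fl$ if it is a division algebra over the completion $k_\fl$. If its Hilbert symbol has entries $\alpha$ and $\beta$, this happens exactly when $\beta$ is not a norm from $k_\fl(\sqrt\alpha)$ \cite[Theorem 2.3.1]{MR}. Norms from an unramified quadratic extension have even valuation. So the algebra ramifies at $\fl$ whenever $k_\fl(\sqrt\alpha)/k_\fl$ is unramified of degree $2$ and $\beta$ has odd valuation at $\fl$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The argument centers on the rational integer
\[
\nu_d=N_{F/\Q}\bigl(f(2,Y)\bigr)=N_{F/\Q}\bigl(m(2-Y)-1\bigr).
\]
Up to the factor $-\zeta^{-1}$, the number $f(2,Y)$ is the value at $\zeta$ of the Alexander polynomial $mX^2-tX+m$ of $K_t$. Our first statement allows us to identify $\nu_d$ with the norm of $2-R$.

\begin{prop}\label{prop:irr}
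For every sufficiently large power $d$ of $3$, the polynomial $f(X,Y)$ is irreducible in $F[X]$.
\end{prop}

The second gives the residue class and the sign of $\nu_d$.

\begin{lem}\label{lem:norm}
We have $\nu_d\equiv2\pmod3$ for every $d=3^{u+1}$, and $\nu_d>0$ for infinitely many such $d$.
\end{lem}

The third turns this information into a ramified prime.

\begin{lem}\label{lem:ram}
Let $d=3^{u+1}$. Suppose that the $(d,0)$ surgery is hyperbolic, that $f(X,Y)$ is irreducible in $F[X]$, and that $|\nu_d|\equiv2\pmod3$. Then $A_d$ ramifies at a prime of $k_d$ above a rational prime $l\equiv-1\pmod d$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two hypotheses of Lemma \ref{lem:ram} hold for all large powers $d$ of $3$, by Thurston's theorem and Proposition \ref{prop:irr}. The third holds for infinitely many of them, by Lemma \ref{lem:norm}. The resulting primes satisfy $l\geq d-1$, so $T$ is infinite.
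\end{proof}

\section{Ramification}\label{sec:ram}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
Each of the $n$ conjugates of $Y$ is congruent to $2$ modulo $1-\zeta$. Hence each conjugate of $m(2-Y)-1$ is congruent to $-1$, and $\nu_d\equiv(-1)^n=-1\pmod3$.

Put $c_0=2-1/m$ and $c_u=P_u(c_0)$. Since $m(2-Y)-1=m(c_0-Y)$ and $Y$ has minimal polynomial $P_u+1$,
\begin{equation}\label{eq:nu}
\nu_d=m^n(c_u+1).
\end{equation}
No $c_u$ is an integer, for otherwise $c_0\in\Q\setminus\Z$ would be a root of the monic integer polynomial $P_u-c_u$. The recursion $c_{u+1}=c_u^3-3c_u$ can be written as
\[
c_{u+1}+2=(c_u-1)^2(c_u+2).
\]
As $c_0>-2$ and $c_u\neq1$, it shows that $c_u+2>0$ for all $u$. If $c_u\leq-1$ for all large $u$, it also shows that $c_{u+1}+2\geq4(c_u+2)$ for all large $u$. Then $c_u\to+\infty$, which is absurd. So $c_u>-1$ infinitely often, and $\nu_d>0$ for these $u$ by \eqref{eq:nu}.
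\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ram}]
Write $k=k_d=F(R)$. By Lemma \ref{lem:curve}, $R$ is a root of the monic polynomial $f(X,Y)$. So $R$ is an algebraic integer, and the equation $Q(R)(R-Y)=1$ shows that $R-Y$ is a unit. By \eqref{eq:kappa}, the elements $\kappa$ and $2-R$ generate the same ideal of the ring of integers of $k$. Irreducibility gives $N_{k/F}(2-R)=f(2,Y)$, so this ideal has norm $|\nu_d|\equiv2\pmod3$. Consequently some prime power $\fl^e$ exactly dividing $\kappa$ has $(N\fl)^e\equiv2\pmod 3$, where $N\fl$ is the order of the residue field. In other words,
\[
\text{$\kappa$ has odd valuation at $\fl$}\qquad\text{and}\qquad N\fl\equiv2\pmod3.
\]
Since $N\fl$ is a power of the rational prime $l$ below $\fl$, we also have $l\equiv2\pmod3$.

As $l\neq3$, the extension $k_\fl(\zeta)/k_\fl$ is unramified and the reduction $\tilde\zeta$ of $\zeta$ has order $d$. The extension is nontrivial because $3\nmid N\fl-1$. By \eqref{eq:symbol} and the criterion of Section \ref{subsec:quat}, the algebra $A_d$ ramifies at $\fl$.

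Finally $R\equiv2\pmod\fl$, so $f(R,Y)=0$ gives $m(2-Y)\equiv1\pmod\fl$. The reduction of $Y$ therefore lies in $\F_l$. From $\zeta^2-Y\zeta+1=0$ we get $\tilde\zeta\in\F_{l^2}$, and so $d\mid(l-1)(l+1)$. Since $3\nmid l-1$, we conclude that $d\mid l+1$.
\end{proof}

\section{Irreducibility}\label{sec:irr}
We show that a factorization of $f(X,Y)$ involves only boundedly many powers of $\zeta$, promote it to a factorization of Laurent polynomials, and rule that out by comparing degrees. The first step follows the idea of Dvornicich and Zannier \cite{DZ}, who use Loxton's theorem \cite{Loxton} that a cyclotomic integer with small conjugates is a short sum of roots of unity. In our fields a single mean square identity, of the kind used by Cassels \cite{Cassels}, is enough. The second step is Dirichlet's box principle, applied in the way known in additive number theory as rectification \cite{BLR}. No result of these papers is needed.

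\begin{proof}[Proof of Proposition \ref{prop:irr}]
For $y\in[-2,2]$ the polynomials $f(X,y)$ are monic of degree $t$ with bounded coefficients, so their roots are bounded. Hence there is an integer $M$, depending only on $t$, that bounds the absolute values of the coefficients of all their monic factors in $\C[X]$. Put $L=(t+2)M^2$ and assume that $n>2\cdot4^L$.

Suppose that $f(X,Y)=gh$ with $g,h\in F[X]$ monic and nonconstant. The coefficients of $g$ and $h$ are algebraic integers, so by Section \ref{subsec:cyclo} there are unique expansions
\[
g=\sum_{|j|<n/2}g_j\zeta^j,\qquad h=\sum_{|j|<n/2}h_j\zeta^j,\qquad g_j,h_j\in\Z[\omega][X].
\]
Since $g$ is real and monic, uniqueness gives
\begin{equation}\label{eq:sym}
g_{-j}=\overline{g_j}\quad\text{for all } j,\qquad \deg g_j<\deg g\quad\text{for } j\neq0,
\end{equation}
where the bar conjugates the coefficients. The same holds for $h$. Conjugating $gh=f(X,Y)$ over $\Q(\omega)$, we obtain a factorization into monic polynomials
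\begin{equation}\label{eq:conj}
\Bigl(\sum_j g_j\zeta^j\xi^j\Bigr)\Bigl(\sum_j h_j\zeta^j\xi^j\Bigr)=f\bigl(X,\zeta\xi+\zeta^{-1}\xi^{-1}\bigr)\qquad\text{whenever }\xi^n=1.
\end{equation}

\emph{Step 1: few exponents occur.} Let $\sum_j\gamma_j\zeta^j$, with $\gamma_j\in\Z[\omega]$, be one of the $t+2$ coefficients of $g$ and $h$. By orthogonality of the characters $\xi\mapsto\xi^j$, together with \eqref{eq:conj} and the choice of $M$,
\[
\sum_j|\gamma_j|^2=\frac1n\sum_{\xi^n=1}\Bigl|\sum_j\gamma_j\zeta^j\xi^j\Bigr|^2\leq M^2.
\]
A nonzero element of $\Z[\omega]$ has absolute value at least $1$, so at most $M^2$ of the $\gamma_j$ are nonzero. Therefore the set $E=\{j: g_j\neq0\text{ or }h_j\neq0\}$ has at most $L$ elements. It contains $0$, and $E=-E$ by \eqref{eq:sym}.

\emph{Step 2: passage to Laurent polynomials.} Cut $[0,1)^E$ into $4^{|E|}$ half-open cubes of side $1/4$. Two of the points $(ij/n \bmod 1)_{j\in E}$, for $i=0,1,\dots,4^L$, lie in the same cube. Subtracting, we find an integer $s$ with $1\leq s\leq4^L<n/2$ and integers $e_j$ such that
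\[
e_j\equiv sj\pmod n\qquad\text{and}\qquad|e_j|<n/4\qquad(j\in E).
\]
These conditions determine $e_j$, so $e_0=0$ and $e_{-j}=-e_j$. Define Laurent polynomials in a new variable $z$, with coefficients in $\C[X]$, by
\[
G=\sum_{j\in E}g_j\zeta^jz^{e_j},\qquad H=\sum_{j\in E}h_j\zeta^jz^{e_j}.
\]
We claim that
\begin{equation}\label{eq:lift}
GH=-\zeta Q\,z^s+(XQ-1)-\zeta^{-1}Q\,z^{-s}.
\end{equation}
When $z$ is an $n$-th root of unity, this is \eqref{eq:conj} with $\xi=z^s$. All exponents of $z$ on both sides have absolute value less than $n/2$. So the difference of the two sides, multiplied by $z^{(n-1)/2}$, is a polynomial in $z$ of degree less than $n$ with $n$ roots. It vanishes identically, which proves the claim.

\emph{Step 3: comparison of degrees.} Write $G=\sum_eG_ez^e$ with $G_e\in\C[X]$. By \eqref{eq:sym} we have $G_{-e}=\overline{G_e}$ for all $e$, and $\deg G_e<\deg g$ for $e\neq0$. The same holds for $H$. By \eqref{eq:lift}, the coefficients of the highest powers of $z$ in $G$ and $H$ have product $-\zeta Q$, which has degree $t-1$. If both $G$ and $H$ involved a positive power of $z$, this product would have degree at most
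\[
(\deg g-1)+(\deg h-1)=t-2.
\]
So one of them, say $G$, involves no positive power of $z$. As $G_{-e}=\overline{G_e}$, it involves no negative power either, and setting $z=1$ shows that $G=g$. By \eqref{eq:lift}, the nonconstant polynomial $g$ then divides both $Q$ and $XQ-1$, which is impossible.
\end{proof}

\section{Example: \texorpdfstring{$K_3$}{K3}}\label{sec:example}
For $K_3=5_2$ we have $m=2$ and $f(X,y)=X(X-1)(X-y)-1$. Modulo $1-\zeta$, the polynomial $f(X,Y)$ becomes $X^3-X-1$, which is irreducible over $\F_3$. So in this case $f(X,Y)$ is irreducible for every $d=3^{u+1}$. All these surgeries are hyperbolic by the orbifold theorem \cite{BP}. The sequence $c_u$ begins $3/2,\,-9/8,\,999/512$, and \eqref{eq:nu} gives
\[
\nu_3=5,\qquad\nu_9=-1,\qquad\nu_{27}=1511.
\]
The proof of Lemma \ref{lem:ram} shows that $A_3$ ramifies above $5$ and that $A_{27}$ ramifies above the prime $1511=56\cdot27-1$. For comparison, when $t=29$ the same formula gives $\nu_9=8189=19\cdot431$. The factor that is $2$ modulo $3$ is $431$, which is the entry for $d=9$ in \cite[Table 1]{Rouse}.

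\begin{thebibliography}{99}

\bibitem{BCG} C. Bertone, G. Ch\`eze, and A. Galligo, \emph{Modular Las Vegas algorithms for polynomial absolute factorization}, J. Symbolic Comput. \textbf{45} (2010), 1280--1295.

\bibitem{BLR} Y. F. Bilu, V. F. Lev, and I. Z. Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem{BP} M. Boileau and J. Porti, \emph{Geometrization of $3$-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

\bibitem{Cassels} J. W. S. Cassels, \emph{On a conjecture of R. M. Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem{CRS} T. Chinburg, A. W. Reid, and M. Stover, \emph{Azumaya algebras and canonical components}, Int. Math. Res. Not. IMRN (2022); arXiv:1706.00952.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

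\bibitem{Furstenberg} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{HS} J. Hoste and P. D. Shanahan, \emph{Trace fields of twist knots}, J. Knot Theory Ramifications \textbf{10} (2001), 625--639.

\bibitem{Loxton} J. H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem{MPvL} M. L. Macasieb, K. L. Petersen, and R. M. van Luijk, \emph{On character varieties of two-bridge knot groups}, Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 473--507; arXiv:0902.2195.

\bibitem{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{SevenFour} N. Rouse, \emph{Arithmetic of the canonical component of the knot $7_4$}, New York J. Math. \textbf{27} (2021), 1494--1523.

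\bibitem{Rouse} N. Rouse, \emph{A conjecture of Chinburg-Reid-Stover for surgeries on twist knots}, arXiv:2109.04750 (2021).

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}
\end{document}
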